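\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\diag}{\operatorname{diag}}

\title[Camassa-Holm cusps on a rough background]{Persistence, separation and sharp regularity of Camassa-Holm cusps via the dressing of a rough background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dressing method for the Camassa-Holm equation is applied to backgrounds whose momentum is only a positive measure. A dressing with $N$ real poles is shown to give a global conservative solution with exactly $N$ cusps at every time, and the cusps stay uniformly separated. The same holds for all multiple soliton-cuspon solutions. The H\"older exponent of a cusp equals $(1+d)/(1+2d)$, where $d$ is a local dimension of the background momentum, and every exponent in $[2/3,1)$ can persist for almost all times. Every conservative solution of finite energy, dressed or not, is shown to be of class $C^{2/3}$ at almost every time. For $1/2<\alpha\le 2/3$, the times at which it is not of class $C^\alpha$ form a null set for the Hausdorff measure of dimension $(2\alpha-1)/(1-\alpha)$. A single dressed solution attains this dimension for every $\alpha$.
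\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the number, the motion and the exact strength of the singularities that the dressing method creates in solutions of the Camassa-Holm equation \cite{CH93},
\begin{equation}\label{CH}
q_t+2u_xq+uq_x=0,\qquad q=u-u_{xx}.\tag{CH}
\end{equation}
Throughout, $u_0>0$ is a constant and $u(\cdot,t)-u_0\in H^1(\RR)$.

Besides smooth solitons, the equation has cusped solitary waves, or cuspons \cite{L05}. Interactions of two waves were studied in \cite{FKZ,P09}, and parametric formulas for several waves may be found in \cite{M05,OMF,RS}. Our starting point is the paper of Ivanov, Lyons and Orr \cite{ILO}. They dress the constant solution by one or two poles, show that the one-cuspon profile has infinite slope, and write down by analogy a formula with $N_1$ solitons and $N_2$ cuspons. Such a formula does not by itself show that the equation holds across the cusps. Nor does it show whether cusps merge or change type during an interaction. Their survival has been observed numerically in examples \cite{FMO}.

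The rigorous results that we know of concern single waves or generic smooth data. The travelling cuspon is a conservative solution \cite{GG} and is orbitally stable \cite{Pal}. Generic singular curves have H\"older exponent $2/3$, with isolated points of exponent $3/5$ \cite{LZ,ACHS}, and pairs of cusps emerge from a generic breaking point \cite{KK}. General conservative solutions \cite{BC,HR,GHR} are of class $C^{1/2}$ by the Sobolev embedding. The weak solutions of \cite{XZ} satisfy $u_x\in L^p_{\rm loc}$ in space-time for $p<3$, which gives every exponent below $2/3$ at almost every time.

We replace the constant bare solution by a solution of finite energy whose momentum is any positive measure without atoms or gaps, and we obtain the following results.
\begin{enumerate}
\item The dressed function is a global conservative solution, for any number of poles (Theorem \ref{thm:sol}).
\item At every time it has exactly one cusp for each real pole. The distance between cusps has a positive lower bound that is independent of time and of the phases (Theorem \ref{thm:cusps}).
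\item On a constant background all cusps have exponent $2/3$ at all times, with uniform bounds (Corollary \ref{cor:const}). Here we also correct the time dependence of the formulas in \cite{ILO}.
\item In general the exponent of a cusp is an explicit function of the local dimension of the momentum (Theorem \ref{thm:exp}).
\item Every conservative solution is of class $C^{2/3}$ at almost every time, and the set of times at which it is rougher obeys a Hausdorff measure bound (Theorem \ref{thm:all}). Dressed solutions show that the dimension in this bound is optimal (Theorem \ref{thm:sharp}).
\end{enumerate}

Several ideas are borrowed. The algebraic form of our dressing is that of the double commutation method \cite{GT}. B\"acklund transformations of smooth solutions of \eqref{CH} are treated in \cite{RS}, and the spectral problem with rough coefficients in \cite{EK}. Singular points are counted by a number of negative squares in the theory of generalized strings \cite{LW} and of singular Korteweg-de Vries potentials \cite{GN}. To our knowledge the uniform separation, the exponent formula and the sharp bound on exceptional times are new.

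\section{The Spectral Problem on a Rough Background}

\subsection{Conservative solutions}
The weak form of \eqref{CH} is
\begin{equation}\label{weak}
u_t+\left(\half u^2+P\right)_x=0,\qquad P=\half e^{-\abs{x}}*\left(u^2+\half u_x^2\right),
\end{equation}
and the energy balance is
\begin{equation}\label{energy}
(u^2+u_x^2)_t+\big(u(u^2+u_x^2)\big)_x=(u^3-2Pu)_x .
\end{equation}
We call a solution of \eqref{weak}--\eqref{energy} \emph{conservative} if it has the following Lagrangian form. There are functions $Y,U,P,W$ of $(\xi,t)$ with $U=u(Y,t)=Y_t$. The functions $Y$ and $U$ are locally Lipschitz in $\xi$, and $Y(\cdot,t)$ maps $\RR$ onto $\RR$. The quantities $U$, $P$ and $\int W_t^2\,d\xi$ are bounded on bounded time intervals. For almost every $\xi$ and all $t$,
\begin{equation}\label{lag}
Y_\xi=W^2,\qquad U_\xi=2WW_t,\qquad W_{tt}=\half(U^2-P)W .
\end{equation}

The global solutions constructed in \cite{HR,GHR} for arbitrary data of finite energy are of this kind. Indeed, by \cite[Section 3]{GHR} they satisfy
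\[
Y_{\xi t}=U_\xi,\quad U_{\xi t}=\half h+(U^2-P)Y_\xi,\quad h_t=2(U^2-P)U_\xi,\quad Y_\xi h=U_\xi^2,
\]
with $Y_\xi,h\ge0$ and with $U$, $P$, $\int h\,d\xi$ bounded on bounded time intervals. Solve the last equation of \eqref{lag} with data for which $(W^2,2WW_t,4W_t^2)=(Y_\xi,U_\xi,h)$ at $t=0$. The two triples obey the same linear system, so they agree for all $t$. The square root $W$ of the Jacobian is also used in \cite{Lee}.

\subsection{A Lax pair with continuous coefficients}
We denote the bare solution by $v(y,t)$, its momentum by $m=v-v_{yy}$, and its function $P$ by $p$. Put
\[
D=\partial_t+v\partial_y,\qquad n=v-v_y,\qquad f=p-p_y-\half v^2 .
\]
For smooth $v$, equation \eqref{weak} gives
\begin{equation}\label{bg}
n_y+n=m,\qquad f_y+f=\half n^2,\qquad Dn=f-\half(v+v_y)n .
\end{equation}
Let $\lambda^2$ be real and nonzero, and put $c=1/(2\lambda^2)$. The Lax pair of \cite{CH93} is
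\[
\phi_{yy}=\left(\tfrac14+\lambda^2m\right)\phi,\qquad D\phi=c\phi_y+\half v_y\phi .
\]
In terms of $b=\phi_y-\half\phi$ and $\psi=cb-\half n\phi$ it becomes
\begin{equation}\label{lax}
\left\{
\begin{aligned}
&\phi_y=\half\phi+b,\qquad \psi_y=-\half\psi-\half nb,\qquad b=\lambda^2(2\psi+n\phi),\\
&D\phi=\half(c+v)\phi+\psi,\qquad D\psi=-\half(c+v)\psi-\half f\phi .
\end{aligned}
\right.
\end{equation}
The momentum no longer appears in the coefficients. From \eqref{bg} and \eqref{lax} we also obtain
\begin{equation}\label{b}
db=-\half b\,dy+\lambda^2\phi\,dm,\qquad Db=-\half v_yb-\half\psi+\tfrac14n\phi ,
\end{equation}
where the first identity is one between measures at a fixed time.

\begin{proposition}\label{prop:bg}
Let $m_0$ be a positive Radon measure without atoms whose support is $\RR$. Suppose that $v_0=\half e^{-\abs{y}}*m_0$ satisfies $\Vert v_0-u_0\Vert_{H^1}\le E$. Then \eqref{weak} has a solution $v\in C^1(\RR^2)$ with initial value $v_0$ and the following properties.
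\begin{enumerate}
\item[(i)] $\Vert v(\cdot,t)-u_0\Vert_{H^1}\le E$ and $\abs{v_y}\le v\le u_0+E$.
\item[(ii)] Let $\theta(\xi,t)$ be the flow of $v$, with $\theta(\xi,0)=\xi$. Then $m(t)$ is the image of $m_0/\theta_\xi$ under $\theta(\cdot,t)$.
\item[(iii)] The identities \eqref{bg} hold, and \eqref{lax} has a unique $C^1$ solution on $\RR^2$ with any given value at the origin.
\end{enumerate}
\end{proposition}

The proof is in the Appendix. We call such a $v$ a \emph{background}. The measure $m_0$ is allowed to be singular.

\subsection{The bare eigenfunctions}
Fix distinct nonzero real numbers $\lambda_1^2,\dots,\lambda_N^2$. Let $N_1$ of them be negative (imaginary poles) and $N_2$ positive (real poles). We treat two cases together.
\begin{enumerate}
\item[(I)] The background is arbitrary and all poles are real. We let $(\phi_j,\psi_j)$ be a solution of \eqref{lax} at $\lambda_j$ such that $\phi_j(\cdot,0)$ is positive and bounded near $-\infty$.
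\item[(II)] The background is $v\equiv u_0$, and $\lambda_j^2>-1/(4u_0)$. With $\kappa_j=(\frac14+\lambda_j^2u_0)^{1/2}$, we let $\phi_j$ be a positive multiple of $\exp\kappa_j\big(y-(u_0-c_j)t\big)$.
\end{enumerate}
In both cases $\phi_j$ is fixed up to a positive factor, which plays the role of a phase. Let $\Phi$, $\Psi$ and $b$ now denote the columns with entries $\phi_j$, $\psi_j$ and $b_j$, and put
\begin{gather*}
S=\diag(\lambda_j^2),\qquad R=\diag(c_j)=\half S^{-1},\\
B=I+\int_{-\infty}^y bb^T\,dy,\qquad G=\int_{-\infty}^y\Phi\Phi^T\,dm .
\end{gather*}
A bound will be called \emph{uniform} if it depends only on $u_0$, $E$ and the poles.

\begin{lemma}\label{lem:bare}
These solutions exist, and $\phi_j>0$ everywhere. The functions $\phi_j,\psi_j$ decay exponentially as $y\to-\infty$, locally uniformly in $t$, and $\phi_j\to\infty$ as $y\to+\infty$. There is a uniform constant $K$ such that
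\begin{equation}\label{coerc}
\abs{\psi_j}\le K\phi_j,\qquad \diag(\phi_j^2)\le K(B-I),\qquad \diag(\phi_j^2)\le KG .
\end{equation}
\end{lemma}

This is also proved in the Appendix.

\section{The Dressing Method}

\subsection{The dressing transformation}
Since $B\ge I$, we may define the scalar product $\ip{a}{a'}=a^TB^{-1}a'$. We set
\begin{equation}\label{defs}
\begin{gathered}
s=\ip\Phi\Phi,\qquad \rho=\ip\Phi\Psi,\qquad \gamma=\ip\Psi\Psi,\qquad \ell=\ip{S\Phi}{\Phi},\\
\omega=1-\ip b\Phi,\qquad \zeta=n+2\ip b\Psi .
\end{gathered}
\end{equation}
The dressed solution is given in parametric form by
\begin{equation}\label{dress}
x=X(y,t)=y-\ln(1+s),\qquad u=DX=\frac{v-\ip{R\Phi}{\Phi}-(2+s)\rho}{1+s}.
\end{equation}
The last equality follows from \eqref{tder} below. We shall verify the equation directly, because a Lax pair in the variable $x$ is singular at the cusps.

By \eqref{coerc} we have $\phi_i\phi_j\abs{(B^{-1})_{ij}}\le K$. Hence every bracket formed from $\Phi$, $\Psi$, $b$ and their products with fixed powers of $R$ or $S$ is uniformly bounded. In particular, so are $X-y$, $u$ and the quantities \eqref{defs}.

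\subsection{The basic identities}

\begin{lemma}\label{lem:id}
We have
\begin{gather}
B-\Phi b^T=I-GS,\label{rank}\\
\ell\zeta+\big(1+2\ip{S\Phi}{\Psi}\big)\omega=1,\label{bezout}\\
d\omega=-\ip bb\,\omega\,dy-\ell\,dm .\label{domega}
\end{gather}
The derivatives in $y$ satisfy
\begin{equation}\label{yder}
\begin{gathered}
s_y=1+s-\omega^2,\qquad \rho_y=\half(\omega\zeta-n),\qquad \gamma_y=-\gamma+\tfrac14(n^2-\zeta^2),\\
\big(\ip{R\Phi}{\Psi}+\gamma+\half\rho^2\big)_y=\tfrac14\big(n^2-(1+s)\zeta^2\big),
\end{gathered}
\end{equation}
and the derivatives along the flow satisfy
\begin{equation}\label{tder}
\begin{gathered}
Ds=vs+\ip{R\Phi}{\Phi}+(2+s)\rho,\\
D\omega=\half\big(n\omega-(1+s)\zeta\big),\qquad D\zeta=(f-2\gamma)\omega-\half(v+v_y)\zeta .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lax} and \eqref{b}, $d(B-\Phi b^T)=-\Phi\Phi^TS\,dm$. This gives \eqref{rank}.

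Next, $(\Phi\Psi^T)_y=b\Psi^T-\half n\Phi b^T$ and $Rb=\Psi+\half n\Phi$. Together with \eqref{b} these imply
\begin{align*}
bb^TR-Rbb^T&=(\Phi\Psi^T-\Psi\Phi^T)_y,\\
D(bb^T)+v_ybb^T&=-\half(\Phi\Psi^T+\Psi\Phi^T)_y .
\end{align*}
We integrate from $-\infty$, using the labels $\xi$ in the second line, and find
\begin{equation}\label{B}
BR-RB=\Phi\Psi^T-\Psi\Phi^T,\qquad DB=-\half(\Phi\Psi^T+\Psi\Phi^T).
\end{equation}

Write $r=\ip b\Phi=1-\omega$ and $k=\ip b\Psi=\half(\zeta-n)$. For any column $a$, the first identity in \eqref{B} gives $\ip{Rb}{a}-\ip{b}{Ra}=r\ip\Psi a-k\ip\Phi a$. In other words,
\begin{equation}\label{key}
\ip{b}{Ra}=\omega\ip\Psi a+\half\zeta\ip\Phi a .
\end{equation}
The choice $a=2S\Phi$ is \eqref{bezout}.

Brackets are differentiated by the rules
\begin{align*}
d\ip a{a'}&=\ip{da}{a'}+\ip a{da'}-\ip ab\ip b{a'}\,dy,\\
D\ip a{a'}&=\ip{Da}{a'}+\ip a{Da'}+\half\ip a\Phi\ip\Psi{a'}+\half\ip a\Psi\ip\Phi{a'} .
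\end{align*}
The first rule gives \eqref{domega}, as well as
\begin{gather*}
s_y=s+2r-r^2,\qquad \rho_y=k-\half nr-rk,\qquad \gamma_y=-\gamma-nk-k^2,\\
\ip{R\Phi}{\Psi}_y=\gamma+\half n\rho-\half\zeta\ip b{R\Phi}=\gamma-\rho\rho_y-\tfrac14s\zeta^2 ,
\end{gather*}
where the last step uses \eqref{key}. These are the identities \eqref{yder}.

The second rule gives the formula for $Ds$. With \eqref{key} it also gives
\begin{align*}
Dr&=\half nr-\half\rho+\tfrac14ns+\half\ip b{R\Phi}+k+\half(r\rho+ks)\\
&=\half nr+\half s\zeta+k,\\
Dk&=-\half(v+v_y)k-\half\gamma+\tfrac14n\rho-\half\ip b{R\Psi}-\half fr+\half(r\gamma+k\rho)\\
&=-\half(v+v_y)k-\omega\gamma-\half fr .
\end{align*}
Since $D\omega=-Dr$ and $D\zeta=Dn+2Dk$, we obtain \eqref{tder} from \eqref{bg}.
\end{proof}

\subsection{The zeros of the Jacobian}
By \eqref{yder}, $X_y=\omega^2/(1+s)$. The change of variables is therefore monotone, and it degenerates exactly at the zeros of $\omega$. Put $\tau=\omega\det B$. From \eqref{rank}, \eqref{domega} and $(\det B)_y=\ip bb\det B$ we get
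\begin{equation}\label{tau}
\tau=\det(I-GS),\qquad d\tau=-\ell\det B\,dm .
\end{equation}

\begin{proposition}\label{prop:zeros}
For every $t$, the function $\omega(\cdot,t)$ has exactly $N_2$ zeros $y_1(t)<\dots<y_{N_2}(t)$. At each of them $\ell\zeta=1$.
\end{proposition}

\begin{proof}
The last claim is \eqref{bezout}. In particular $\ell\neq0$ at a zero. Since $m$ charges every interval, \eqref{tau} shows that the zeros are isolated.

The zeros are the points at which the symmetric matrix $S^{-1}-G$ is singular. Its ordered eigenvalues are continuous and nonincreasing in $y$. In the limit $y\to-\infty$, exactly $N_2$ of them are positive and the others are negative. For large positive $y$ all are negative, by Lemma \ref{lem:bare}. Thus exactly $N_2$ eigenvalues vanish somewhere, each at a single point.

These points are distinct. Indeed, $(S^{-1}-G)S=B-\Phi b^T$ differs from an invertible matrix by a matrix of rank one, so its kernel has dimension at most one.
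\end{proof}

\subsection{The dressed solution}

\begin{theorem}\label{thm:sol}
In cases {\rm(I)} and {\rm(II)}, $X(\cdot,t)$ is a homeomorphism of $\RR$ for every $t$, and \eqref{dress} defines a global conservative solution. The norm $\Vert u(\cdot,t)-u_0\Vert_{H^1}$ is uniformly bounded. Energy never concentrates: the image of $4W_t^2\,d\xi$ under $Y(\cdot,t)$ is $u_x^2\,dx$ for every $t$.
\end{theorem}

\begin{proof}
The first claim holds because $X-y$ is bounded and $X_y>0$ outside a finite set. Put
\begin{gather*}
w=\omega(1+s)^{-1/2},\qquad \eta=\zeta(1+s)^{1/2},\\
F=(1+s)(f-2\gamma),\qquad P=F+\half u^2-Du .
\end{gather*}
The function $Du$ is a polynomial in $v$, $p_y$, $f$, $(1+s)^{-1}$ and bounded brackets. Hence $P$ is continuous and bounded. We have $X_y=w^2$ and $D\ln(1+s)=v-u$, so \eqref{tder} becomes
\begin{equation}\label{weta}
Dw+\half v_yw=\half(uw-\eta),\qquad D\eta+\half v_y\eta=Fw-\half u\eta .
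\end{equation}
Moreover $e^XF=e^y(f-2\gamma)$. By \eqref{bg} and \eqref{yder} its derivative in $y$ is $\half e^y\zeta^2$, and therefore
\begin{equation}\label{F}
F_y+w^2F=\half\eta^2 .
\end{equation}

Now evaluate all functions at $y=\theta(\xi,t)$, and set $Y=X$, $U=u$, $W=w\sqrt{\theta_\xi}$ and $Z=\eta\sqrt{\theta_\xi}$. Then $Y_t=U$ and $Y_\xi=W^2$, while \eqref{weta} reads
\[
W_t=\half(UW-Z),\qquad Z_t=FW-\half UZ .
\]
It follows that $U_\xi=2WW_t$ and
\[
W_{tt}=\half\left(U_t+\half U^2-F\right)W=\half(U^2-P)W,
\]
which is \eqref{lag}. In particular $U_{t\xi}=2W_t^2+(U^2-P)W^2$. Using \eqref{F} and $Z=UW-2W_t$, we find
\[
P_\xi=\half Z^2-FW^2+UU_\xi-U_{t\xi}=\left(P-F-\half U^2\right)W^2=-U_tW^2 .
\]

At a fixed time, $W$ has finitely many zeros. Away from them,
\[
u_x=2W_t/W=u-\eta/w,\qquad P_x=-U_t,\qquad P-P_{xx}=u^2+\half u_x^2 .
\]
The first formula gives $u_x^2\,dx=4W_t^2\,d\xi$. Since $u$, $P$ and $U_t$ are continuous, all three formulas hold on $\RR$ in the sense of distributions. We also have
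\[
(UW^2)_t=\left(\half U^2-P\right)_\xi,\qquad (U^2W^2+4W_t^2)_t=(U^3-2PU)_\xi .
\]
Multiplying by a test function evaluated at $(Y,t)$ and integrating, we obtain the first equation of \eqref{weak} and equation \eqref{energy}.

It remains to bound the energy. By \eqref{yder},
\[
(\eta-u_0w)^2=(n-u_0)^2-\partial_y\Big[4\ip{R\Phi}{\Psi}+4\gamma+2\rho^2+4u_0\rho+u_0^2\ln(1+s)\Big].
\]
The expression in square brackets is uniformly bounded, and $\int(n-u_0)^2dy\le E^2$. On the other hand,
\[
(\eta-u_0w)^2\,dy=\big((u-u_0)^2+u_x^2\big)\,dx-d\big((u-u_0)^2\big).
\]
As $u$ is uniformly bounded, so is $\Vert u-u_0\Vert_{H^1}$. Finally $P$ is bounded, so it equals the convolution in \eqref{weak}.
\end{proof}

\section{Cuspons, solitons and their interactions}

\subsection{The cusps and their motion}
Let $x_j(t)=X(y_j(t),t)$, and let $\xi_j(t)$ be the label of the particle at this point, so that $y_j=\theta(\xi_j,t)$. Define the mass coordinate $\mu(\xi)=\int_0^\xi dm_0$. It is continuous and strictly increasing.

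\begin{theorem}\label{thm:cusps}
In cases {\rm(I)} and {\rm(II)} the following statements hold for every $t$.
\begin{enumerate}
\item[(i)] The profile $u(\cdot,t)$ is of class $C^1$ except at the $N_2$ points $x_j(t)$. Each of these is a strict local minimum, and $u_x\to\pm\infty$ as $x\to x_j^\pm$.
\item[(ii)] Put $M(h)=\int_{y_j}^{y_j+h}dm$, and let $A_j>0$ be the value of $\ell^2/(1+s)$ at $y_j$. At the point $y=y_j+h$ we have, as $h\to0$,
\begin{equation}\label{local}
u-u(x_j,t)\sim\int_0^hM,\qquad x-x_j\sim A_j\int_0^hM^2 .
\end{equation}
\item[(iii)] There is a uniform constant $\delta>0$ such that $x_{j+1}(t)-x_j(t)\ge\delta$.
\item[(iv)] The function $\mu(\xi_j(t))$ is of class $C^1$, with derivative $-\theta_\xi/(2A_j)<0$. The path $x_j$ is of class $C^2$, with $\dot x_j=u(x_j,t)$ and $\ddot x_j=-P_x(x_j,t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i), (ii). By \eqref{tau}, $\omega\sim-\ell(y_j)M(h)$. Since $\ell\zeta=1$ at $y_j$, we obtain
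\[
u_y=uw^2-\omega\zeta\sim M(h),\qquad X_y\sim A_jM(h)^2 .
\]
The function $M(h)$ has the sign of $h$ and tends to zero with $h$. Both statements follow.

(iii). Let $K\ge1$ be a uniform bound for $\abs\zeta$, $\abs{1+2\ip{S\Phi}{\Psi}}$, $\abs{\ell_y}$, $\ip bb$ and $s$. By \eqref{bezout},
\begin{equation}\label{alt}
\abs\ell+\abs\omega\ge1/K .
\end{equation}
By \eqref{tau}, $\ell$ vanishes at some point $y_*\in(y_j,y_{j+1})$. On the interval $\abs{y-y_*}\le1/(2K^2)$ we then have $\abs\ell\le1/(2K)$, and hence $\abs\omega\ge1/(2K)$. This interval contains no zero of $\omega$, so it lies in $(y_j,y_{j+1})$. Therefore
\[
x_{j+1}-x_j=\int_{y_j}^{y_{j+1}}\frac{\omega^2}{1+s}\,dy\ge\frac1{4K^4(1+K)} .
\]

(iv). Regard $\tau$ as a function of $(\mu,t)$. Its partial derivatives $\tau_\mu=-\ell\det B/\theta_\xi$ and $\tau_t=D\tau$ are continuous. At a zero we have $\tau_\mu\ne0$ and, by \eqref{tder}, $\tau_t=-\half(1+s)\zeta\det B$. The implicit function theorem gives $N_2$ local branches of zeros, and by Proposition \ref{prop:zeros} there are no other zeros. The slope of a branch is $-\tau_t/\tau_\mu=-\theta_\xi/(2A_j)$.

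Now let $t'\to t$. For $\xi$ between $\xi_j(t)$ and $\xi_j(t')$ we have $\tau=O(t'-t)$ at time $t'$, and hence $W(\xi,t')=O(t'-t)$. The length of this interval of labels tends to zero. By \eqref{lag}, both $Y(\cdot,t')$ and $U(\cdot,t')$ change across it by $o(t'-t)$. Thus their derivatives along the cusp path are $Y_t=U$ and $U_t=-P_x$, which are continuous.
\end{proof}

\subsection{The general solution with solitons and cuspons}
In case (II), the matrices $B$ and $B+\Phi\Phi^T$ have entries
\[
\delta_{ij}+\frac{(\kappa_i\mp\half)(\kappa_j\mp\half)}{\kappa_i+\kappa_j}\,\phi_i\phi_j ,
\]
with the upper and lower signs respectively. Denote their determinants by $\Delta_\pm$, so that $1+s=\Delta_-/\Delta_+$. Put $e^{2\Omega_j}=\abs{\kappa_j^2-\frac14}\phi_j^2/(2\kappa_j)$. Cauchy's determinant formula gives
\[
\Delta_\pm=\sum_{J\subset\{1,\dots,N\}}\ \prod_{j\in J}\abs{\frac{2\kappa_j-1}{2\kappa_j+1}}^{\pm1}e^{2\Omega_j}\prod_{\substack{i,j\in J\\ i<j}}\left(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\right)^2 .
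\]
In terms of the label $\xi=y-u_0t$, the solution \eqref{dress} takes the known form (cf.\ \cite{M05,OMF})
\begin{equation}\label{multi}
x=Y=\xi+u_0t+\ln\frac{\Delta_+}{\Delta_-},\qquad u=Y_t,\qquad \Omega_j=\kappa_j\left(\xi+\frac t{2\lambda_j^2}\right)+\Omega_j^0,
\end{equation}
with arbitrary real phases $\Omega_j^0$.

\begin{corollary}\label{cor:const}
For all $N_1$, $N_2$ and all phases, \eqref{multi} is a global conservative solution. It is analytic away from $N_2$ uniformly separated analytic curves $x=x_j(t)$. At every time,
\[
u(x,t)-u(x_j,t)\sim\frac{u_0}2\left(\frac{3\abs{x-x_j}}{A_ju_0^2}\right)^{2/3}\qquad(x\to x_j).
\]
Moreover $\abs{u_x}\le K'\big(1+\sum_j\abs{x-x_j}^{-1/3}\big)$ with a uniform constant $K'$. In particular $u(\cdot,t)$ is uniformly bounded in $C^{2/3}(\RR)$.
\end{corollary}

\begin{proof}
Here $M(h)=u_0h$ and all functions of $(y,t)$ are analytic. By Theorems \ref{thm:sol} and \ref{thm:cusps}, only the bound on $u_x$ needs proof.

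Let $K$ be as in \eqref{alt}, and suppose that $\varepsilon=\abs{\omega(y_*)}$ is below a small uniform constant. On $\abs{y-y_*}\le1/(4K^2)$ we have $\abs\ell\ge1/(4K)$, and $\det B$ is within a factor $2$ of $\det B(y_*)$. By \eqref{tau}, $\tau$ is monotone on this interval and has a zero $y_j$ with $\abs{y_j-y_*}\le8K\varepsilon/u_0$. Between $y_j$ and $y_*$ we have $\abs\omega\le2\varepsilon$. Hence $\abs{X(y_*)-x_j}\le32K\varepsilon^3/u_0$. Since $\omega u_x=\omega u-(1+s)\zeta$ is uniformly bounded, the bound follows.
\end{proof}

Formula \eqref{multi} agrees with the general formula of \cite{ILO}, whose parameter is $\sqrt{u_0}\,\xi$, except in one respect. The phases there contain an additional term $-\kappa_ju_0t$, so that the drift of the background is counted twice. A single wave then has speed $2u_0-c_j$. However, a tail $e^{-2\kappa_j\abs{x-Vt}}$ solves the linearised equation only if
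\[
(u_0-V)(1-4\kappa_j^2)+2u_0=0,
\]
that is, $V=u_0-c_j$. The additional term should therefore be deleted. The cuspons of elevation described in \cite{ILO} then disappear, in agreement with Theorem \ref{thm:cusps}(i).

\section{The regularity of the cusps}

\subsection{The H\"older exponent}
Let $\alpha_j(t)$ be the supremum of all $\alpha$ such that $u(x,t)-u(x_j,t)=O(\abs{x-x_j}^\alpha)$ as $x\to x_j$. Define
\[
d(\xi)=\limsup_{h\to0}\frac{\ln\abs{\mu(\xi+h)-\mu(\xi)}}{\ln\abs h}\in[0,\infty].
\]
This is the larger of the two one-sided upper local dimensions of $m_0$ at $\xi$.

\begin{theorem}\label{thm:exp}
For every cusp and every time,
\[
\alpha_j(t)=\frac{1+d}{1+2d},\qquad d=d(\xi_j(t)),
\]
where the right-hand side means $1/2$ if $d=\infty$.
\end{theorem}

\begin{proof}
We consider $h>0$, since the other side is treated in the same way. Put $I(h)=\int_0^hM$ and $J(h)=\int_0^hM^2$. Let $0<d<\infty$ be arbitrary, and let $\alpha=(1+d)/(1+2d)$. We claim that, for small $h$,
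\begin{equation}\label{equiv}
I\lesssim J^\alpha\quad\Longleftrightarrow\quad M(h)\gtrsim h^d .
\end{equation}
If $M\gtrsim h^d$, then $h\lesssim I^{1/(1+d)}$. The Cauchy-Schwarz inequality $I^2\le hJ$ then gives $I^{1/\alpha}\lesssim J$. Conversely, suppose that $I^{1/\alpha}\lesssim J$. Since $M$ is increasing, $J\le MI=I'I$, and so $I'\gtrsim I^{d/(1+d)}$. Integration gives $I\gtrsim h^{1+d}$, whence $M\ge I/h\gtrsim h^d$. This proves \eqref{equiv}.

The map $\theta(\cdot,t)$ is bi-Lipschitz. By Proposition \ref{prop:bg}(ii), the infimum of all $d$ for which $\abs{M(h)}\gtrsim\abs h^d$ on both sides is therefore $d(\xi_j(t))$. We also have $1/2\le\alpha_j\le1$, because $u_x\in L^2$ and $u_x\to\pm\infty$. The result follows from \eqref{local} and \eqref{equiv}.
\end{proof}

\subsection{A bound for all conservative solutions}
Exponents below $2/3$ occur when a cusp passes a particle with $d>1$. We now show that such times are rare for every conservative solution. No assumption on the momentum is made here. We write $\mathcal H^\beta$ for the Hausdorff measure of dimension $\beta$.

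\begin{theorem}\label{thm:all}
Let $u$ be any conservative solution, let $1/2<\alpha\le2/3$, and put $\beta=(2\alpha-1)/(1-\alpha)$. Then
\[
\mathcal H^\beta\big(\{t:\ u(\cdot,t)\notin C^\alpha(\RR)\}\big)=0 .
\]
In particular $u(\cdot,t)\in C^{2/3}(\RR)$ for almost every $t$.
\end{theorem}

\begin{proof}
Fix $T>0$. Choose $L\ge1$ with $\abs{U^2-P}\le2L$ for $\abs t\le T+2$, and put $\varepsilon=1/(4L)$. Along a characteristic with $W\not\equiv0$, the ratio $z=W/W_t$ satisfies
\[
z_t=1-\half(U^2-P)z^2,\qquad (\ln W_t^2)_t=(U^2-P)z .
\]
While $\abs z\le\varepsilon$ we have $\half\le z_t\le\frac32$. Thus each passage of $z$ through $[-\varepsilon,\varepsilon]$ lasts for a time between $\varepsilon$ and $1$, and contains exactly one zero of $W$. During a passage, $W_t^2$ changes by a factor less than $2$.

Define a measure on $[-T-1,T+1]$ that records the energy of the breaking particles:
\[
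\nu(\mathcal T)=\int_\RR\ \sum_{t'\in\mathcal T,\ W(\xi,t')=0}W_t(\xi,t')^2\,d\xi .
\]
Different passages along one characteristic are disjoint. The total mass of $\nu$ is therefore at most $2\varepsilon^{-1}\int_{-T-2}^{T+2}\int_\RR W_t^2\,d\xi\,dt$, which is finite.

Let $\abs t\le T$ and $\Lambda\ge2/\varepsilon$. At almost every label with $W\ne0$ we have $u_x=2W_t/W$. If $\abs{u_x}\ge\Lambda$ there, then $\abs z\le2/\Lambda$, and $W$ has a zero within time $4/\Lambda$. Changing variables from $x$ to $\xi$ gives
\begin{equation}\label{tail}
\int_{\abs{u_x}\ge\Lambda}u_x^2\,dx\le8\,\nu\big([t-4/\Lambda,\,t+4/\Lambda]\big).
\end{equation}
Suppose that $\sup_{r>0}r^{-\beta}\nu([t-r,t+r])<\infty$. Then \eqref{tail} implies, with a constant $K_t$ depending on $t$,
\[
\abs{u(x,t)-u(x',t)}\le\Lambda\abs{x-x'}+K_t\Lambda^{-1-\beta}.
\]
For small $\abs{x-x'}$ take $\Lambda=\abs{x-x'}^{-1/(2+\beta)}$. Since $(1+\beta)/(2+\beta)=\alpha$ and $u$ is bounded, we get $u(\cdot,t)\in C^\alpha(\RR)$.

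It remains to estimate the set of times at which the supremum is infinite. Let $Q>0$. Each such time is the centre of arbitrarily short intervals, of radius $r$ say, whose $\nu$-measure is at least $Qr^\beta$. By the covering lemma of Vitali, there is a disjoint family of such intervals whose fivefold enlargements cover the set. Its $\mathcal H^\beta$-measure is therefore at most $10^\beta\nu(\RR)/Q$. We let $Q\to\infty$ and then $T\to\infty$.
\end{proof}

The cuspon shows that the exponent $2/3$ cannot be raised.

\subsection{Bernoulli backgrounds}
Choose non-overlapping intervals $J_i$ with $\sum\abs{J_i}^3<\infty$, and weights $\vartheta_i\in(0,\half)$. Starting from $u_0\,d\xi$, redistribute the mass of each $J_i$ by repeated bisection, always giving the fraction $\vartheta_i$ to the left half. The resulting measure $m_0$ has no atoms, and its support is $\RR$.

The difference $m_0-u_0\,d\xi$ is the derivative of a function that is bounded by $u_0\abs{J_i}$ on $J_i$ and vanishes elsewhere. This function lies in $L^2$. Hence $v_0-u_0\in H^1$, and Proposition \ref{prop:bg} applies.

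Suppose that the digit $0$ has limiting frequency $a\in(0,1)$ in the binary expansion of $\xi$ relative to $J_i$. We claim that
\begin{equation}\label{digits}
d(\xi)=-a\log_2\vartheta_i-(1-a)\log_2(1-\vartheta_i).
\end{equation}
Denote the right-hand side by $d$. The dyadic interval of generation $k$ containing $\xi$ has mass $2^{-k(d+o(1))}$. The first digit $0$ after position $k$ occurs at a position $k'=k+o(k)$. The interval $(\xi,\xi+2^{-k}\abs{J_i})$ contains the right sibling of the dyadic interval of generation $k'$ containing $\xi$. The interval $(\xi,\xi+2^{-k'}\abs{J_i})$ lies in the dyadic interval of generation $k$. These two inclusions give $\mu(\xi+h)-\mu(\xi)=h^{d+o(1)}$ as $h\to0^+$. The digit $1$ gives the same estimate on the left, and \eqref{digits} follows.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\alpha\in(2/3,1)$ there is a background such that, for every dressing by real poles, all cusps have exponent $\alpha$ at almost every time.
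\item[(ii)] There is a dressed solution with one cusp such that, for all $\alpha\in(1/2,2/3]$,
\[
\dim_H\{t:\ u(\cdot,t)\notin C^\alpha(\RR)\}=\frac{2\alpha-1}{1-\alpha}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i). Tile $\RR$ by intervals of length $1/(1+\abs i)$, $i\in\mathbb Z$, all with the same weight $\vartheta$. By the strong law of large numbers, \eqref{digits} holds with $a=\vartheta$ at $m_0$-almost every $\xi$. The resulting value $d$ runs through $(0,1)$ as $\vartheta$ runs through $(0,\half)$. The map $\mu$ sends $m_0$-null sets to Lebesgue null sets. By Theorem \ref{thm:cusps}(iv) it follows that $d(\xi_j(t))=d$ for almost every $t$. Now apply Theorem \ref{thm:exp}.

(ii). Take $J_i=[2^{-i},2^{1-i}]$ for $i\ge1$, and let the sequence $\vartheta_i$ be dense in $(0,\half)$. Dress by one real pole, and scale $\phi_1$ so that $\xi_1(0)=0$. By Theorem \ref{thm:cusps}(iv), the range of $\xi_1$ is an open interval. It therefore contains $J_i$ for all large $i$.

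Let $\mathcal N_i\subset J_i$ be the set of points with $a=\half$. It has full Lebesgue measure in $J_i$, and on it
\[
d(\xi)=d_i:=-\half\log_2\big(\vartheta_i(1-\vartheta_i)\big).
\]
Consider the image of Lebesgue measure under $\mu$. It gives positive mass to $\mu(\mathcal N_i)$. It gives mass at most $r^{1/d_i+o(1)}$ to the interval of radius $r$ about any fixed point of this set, as $r\to0$. The mass distribution principle \cite[Chapter 4]{Fal} yields $\dim_H\mu(\mathcal N_i)\ge1/d_i$. Since $t\mapsto\mu(\xi_1(t))$ is a $C^1$ diffeomorphism onto its range, the times with $\xi_1(t)\in\mathcal N_i$ also form a set of dimension at least $1/d_i$ when $i$ is large.

Given $\alpha$, put $d=(1-\alpha)/(2\alpha-1)\ge1$. If $d_i>d$, Theorem \ref{thm:exp} shows that $u(\cdot,t)\notin C^\alpha$ at these times. Every tail of the sequence $d_i$ is dense in $(1,\infty)$, so the dimension in question is at least $1/d$. The reverse inequality is Theorem \ref{thm:all}.
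\end{proof}

\section{Discussion}
Two algebraic facts govern the interactions. The rank one identity \eqref{rank} prevents two cusps from meeting. The identity \eqref{bezout} makes every zero of $\omega$ simple when it is measured by the mass coordinate. As a result, the other waves affect the leading behaviour at a cusp only through its position and the factor $A_j$ in \eqref{local}. The exponent is a property of the particle through which the cusp is passing.

Several matters have been left aside. On a general background the constant $\delta$ comes from a compactness argument and is not explicit. Imaginary poles were used only on the constant background, although any smooth multi-soliton is itself an admissible background. We have not characterised the initial profiles that can be reached by dressing. Finally, atoms and gaps of $m_0$ were excluded. Formula \eqref{local} suggests that they produce corners and concentration of energy respectively, but we have not proved this.

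\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:bg}]
We approximate by smooth solutions, as is done for finite measures in \cite{CM}. We use the following known result (cf.\ \cite{C01}). If $v_0-u_0$ lies in every $H^k(\RR)$ and $v_0-v_0''>0$, then the solution is smooth and global, its momentum stays positive, and $\Vert v-u_0\Vert_{H^1}$ is conserved.

For such a solution, $v=\half e^{-\abs y}*m$ gives (i), and the conservation of $m(\theta,t)\theta_\xi^2$ gives (ii). Statement (iii) consists of \eqref{bg} and the compatibility of the Lax pair.

Apply this to mollifications of $v_0$. By (i) and \eqref{weak}, the resulting solutions are uniformly bounded and uniformly Lipschitz on $\RR^2$. Their flows are uniformly bi-Lipschitz on bounded time intervals. The functions $\hat n=n(\theta,t)$ are uniformly Lipschitz in $t$ by \eqref{bg}. At a fixed time they satisfy
\[
d\hat n=\frac{dm_0}{\theta_\xi}-\hat n\,\theta_\xi\,d\xi ,
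\]
with $m_0$ mollified. Since $m_0$ has no atoms, the functions $\hat n$ are equicontinuous on compact sets.

Along a subsequence, $v$, $v_y$, $\theta$ and $\theta_\xi$ therefore converge locally uniformly. So do $p$ and $p_y$, by dominated convergence. Statements (i) and (ii), and the integrated forms of \eqref{weak} and \eqref{bg}, pass to the limit. The limit is of class $C^1$ because $v_t=-vv_y-p_y$. The coefficients of \eqref{lax} converge locally uniformly. Hence so do its solutions with a given value at the origin, together with their first derivatives. This gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bare}]
In case (II), $\psi_j$ and $b_j=(\kappa_j-\half)\phi_j$ are constant multiples of $\phi_j$, and $\kappa_j\ne\half$. The claims follow because the matrix $\big(1/(\kappa_i+\kappa_j)\big)$ is positive definite.

In case (I), fix a time and $\lambda^2>0$. Take the solution with $\phi(-L)=1$ and $b(-L)=0$. The relations
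\[
(e^{-y/2}\phi)_y=e^{-y/2}b,\qquad d(e^{y/2}b)=\lambda^2e^{y/2}\phi\,dm
\]
show that, for $y\ge-L$, we have $b\ge0$ and $e^{-y/2}\phi$ is positive and nondecreasing. Since $n(y)=\int_{-\infty}^ye^{y'-y}\,dm(y')$, they also give $b\le\lambda^2n\phi$. Normalise by $\phi(0)=1$ and let $L\to\infty$ along a subsequence. We obtain a positive solution on $\RR$ with
\begin{equation}\label{logder}
\half\le\frac{\phi_y}{\phi}\le\half+2\lambda^2(u_0+E),\qquad \abs\psi\le\half n\phi .
\end{equation}
The second solution $\phi\int_y^0\phi^{-2}$ is unbounded as $y\to-\infty$. Thus every solution bounded near $-\infty$ is a multiple of $\phi$.

Take this solution at $t=0$ and extend it by Proposition \ref{prop:bg}(iii). The equations along the flow have bounded coefficients, and $v$ is bounded. Hence $\phi$ and $\psi$ remain $O(e^{y/2})$ near $-\infty$, locally uniformly in $t$. At each time $\phi$ is therefore a nonzero multiple of the solution just constructed, and it is positive by continuity. This proves all claims except the last two inequalities of \eqref{coerc}.

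Suppose that one of these holds for no uniform $K$. Translate the point in question to $y=0$ and rescale so that $\phi_j(0)=1$. We obtain a sequence of profiles satisfying Proposition \ref{prop:bg}(i), and a sequence of unit vectors $a$, along which
\[
\int_{-\infty}^0(a^Tb)^2\,dy\to0\qquad\text{or}\qquad\int_{-\infty}^0(a^T\Phi)^2\,dm\to0 .
\]
Pass to a subsequence along which $a$ converges, $v$ and the $\phi_j$ converge locally uniformly, and $m$ converges vaguely. This is possible by Proposition \ref{prop:bg}(i) and \eqref{logder}. We keep the same letters for the limits. Then $v-u_0\in H^1$, $m=v-v''\ge0$, $\phi_j>0$ and $\phi_j''=(\frac14+\lambda_j^2m)\phi_j$.

The limiting measure may have atoms and gaps. Its support is nevertheless unbounded below, for otherwise $v$ would tend to $0$ at $-\infty$. Put $\Gamma_i=a^TS^i\Phi$, so that
\[
\Gamma_i''-\tfrac14\Gamma_i=\Gamma_{i+1}\,m .
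\]
In the first alternative $\Gamma_0'=\half\Gamma_0$ on $(-\infty,0)$, and so $\Gamma_1m=0$ there. In the second alternative $\Gamma_0m=0$ there.

Suppose now that $\Gamma_im=0$ on a left half-line. Then $\Gamma_i$ vanishes on the support of $m$ in this half-line. On each gap between such points it solves $\Gamma_i''=\frac14\Gamma_i$ with zero boundary values. Hence $\Gamma_i=0$ on a left half-line, and consequently $\Gamma_{i+1}m=0$ there. By induction, $\Gamma_1,\dots,\Gamma_N$ vanish on a common half-line. The numbers $\lambda_j^2$ are distinct and nonzero, so Vandermonde's determinant gives $a_j\phi_j=0$ there for every $j$. This contradicts $\abs a=1$.
\end{proof}

\end{document}
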